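\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathfrak{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Separation of variables in the 4th Appelrot class\\
of the $n$-dimensional Sokolov--Tsiganov gyrostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kharlamov separated the variables on the 4th Appelrot class of the
Kowalevski top in two constant fields. We solve the same problem for the
Sokolov--Tsiganov gyrostat, which has in addition a rotor and gyroscopic
forces, and we allow the body to have any dimension $n\geqslant3$. The
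class is defined by a rank condition, and its integral manifolds are
described by one polynomial identity. For generic constants of motion,
real motions exist if and only if an explicit polynomial $P$ of degree at
most six meets two sign conditions. The separated variables are the roots
of an explicit quadratic polynomial. They obey the Abel--Jacobi equations
on the genus two curve $R^2=P(w)$, and the inverse change of variables is
rational. The remaining phase variables require a square root and, for
$n\geqslant4$, at most one quadrature.
\end{abstract}

\section{Preliminaries}

Let $e_1,\dots,e_n$, $n\geqslant3$, be an orthonormal frame attached to an
$n$-dimensional body with a fixed point. Vectors are columns,
$f\wedge g=fg^T-gf^T$, and skew-symmetric matrices carry the scalar product
$\langle M,T\rangle=\sum_{j<l}M_{jl}T_{jl}$. The angular momentum
$M\in so(n)$ and the field vectors $\alpha,\beta\in{\bf R}^n$ of the
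two-field gyrostat satisfy
\begin{equation}\label{eqs}
\begin{gathered}
\dot M=[\Omega,M]+\delta T+\ve(Me_1\wedge\alpha+Me_2\wedge\beta),\qquad
\dot\alpha=\Omega\alpha,\qquad \dot\beta=\Omega\beta,\\
T=e_1\wedge\alpha+e_2\wedge\beta,\qquad
\Omega=M+k\,e_1\wedge e_2+\ve T,\qquad k=M_{12}+\lambda .
\end{gathered}
\end{equation}
These are the Lie--Poisson equations with the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12|M|^2+\tfrac12M_{12}^2+\lambda M_{12}+\ve\langle M,T\rangle
-\delta(\alpha_1+\beta_2).
\end{equation}
The real constants $\lambda,\ve,\delta$ measure the gyrostatic momentum,
the gyroscopic forces and the potential. We assume only that
$(\ve,\delta)\ne(0,0)$. A simultaneous rotation of the pairs $(e_1,e_2)$
and $(\alpha,\beta)$ makes the fields orthogonal, and we consider the
general case
\begin{equation}\label{geom}
|\alpha|=a,\qquad |\beta|=b,\qquad \alpha\cdot\beta=0,\qquad a>b>0 .
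\end{equation}
Put $p^2=a^2+b^2$ and $r^2=a^2-b^2$. The subscript $\perp$ marks the
components with indices $3,\dots,n$. Orthogonal transformations of
$e_3,\dots,e_n$ are symmetries of (\ref{eqs}), and the block $M_\perp$ is
constant. We write $h$ and $\ell$ for the values of $H$ and $|M_\perp|$.
If $n=3$, then always $\ell=0$.

For $\ve=0$ the system is that of Reyman and Semenov-Tian-Shansky
\cite{RS}. The deformation by $\ve$, including its multidimensional
version, is due to Sokolov and Tsiganov \cite{ST}. The Kowalevski top in
two constant fields is the case
\begin{equation}\label{top}
n=3,\qquad \lambda=\ve=0,\qquad \delta=2 .
\end{equation}
To pass to the notation of \cite{Kh07}, take
$(M_{23},M_{31},M_{12})=(2\omega_1,2\omega_2,\omega_3)$, the time $2t$ and
the energy $H/2$.

In the case (\ref{top}) Kharlamov \cite{Kh05} found a four-dimensional
invariant set $\OO$ which extends the 4th class of Appelrot \cite{App}. He
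reduced the motion on $\OO$ to hyperelliptic quadratures in \cite{Kh07}
and gave a real form of the solution in \cite{Kh09}. He then extended the
class to $\lambda\ne0$ in \cite{KhG} and to the three-dimensional
Sokolov--Tsiganov gyrostat in \cite{Kh14}. Other invariant manifolds of
this gyrostat were found by Ryabov \cite{Ry}, and some periodic motions
were integrated in \cite{RSK}. To our knowledge, separated variables on
the 4th class in two fields have been published only for the case
(\ref{top}), and the class has not been considered for $n\geqslant4$.

Our main result, Theorem~\ref{thsep}, separates the variables for all
$n,\lambda,\ve,\delta$ by one set of formulae. Theorem~\ref{thex} extends
to the same generality the description of the admissible constants given
in \cite[Theorem 4]{Kh07}. The proofs are direct and use neither the
integrability of (\ref{eqs}) nor the results just quoted.

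Several ideas come from earlier work. The matrix $L$ of
Section~\ref{s2} is modelled on the Lax matrix of \cite{RS,ST} at a fixed
value of the spectral parameter. The variables $x,y$ of Section~\ref{s3}
are Kharlamov's. The polynomials $\sigma,\chi,\nu$ introduced there are
the quantities $\sigma$, $4s^2\chi^2$, $\mu_1$ of \cite{Kh07}, with the
constant $\tau$ replaced by a free variable. The identity (\ref{id}) was
suggested by the duality of Lax matrices of Adams, Harnad and Hurtubise
\cite{AHH}. We use it in the manner of the Jacobi--Mumford description of
hyperelliptic Jacobians \cite[Chapter IIIa]{Mum}.

\section{Invariant relations and partial integrals}\label{s2}

Fix a real number $s\ne0$ and put
$$
c=\delta/s,\qquad u=\alpha+se_1,\qquad v=\beta+se_2,\qquad
m=k+\ve T_{12},
$$
where $T_{12}=\alpha_2-\beta_1$. We use the $n\times2$ matrices
$E=(e_1,e_2)$, $F=(\alpha,\beta)$, $W=(u,v)=F+sE$ and the $2\times2$
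matrices
$$
X=E^TF=\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\beta_2\end{pmatrix},
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
D=F^TF=\diag(a^2,b^2).
$$
Add to (\ref{eqs}) a real variable $\mu$ and a skew-symmetric matrix $L$,
\begin{equation}\label{mu}
\dot\mu=sT_{12}-\ve\mu\tr X,\qquad
L=\begin{pmatrix}M&W\\-W^T&\mu J\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thinv}
The set $\OO_s$ defined by the relations
\begin{equation}\label{rel}
m=c\mu,\qquad \rank L\leqslant2
\end{equation}
is invariant under {\rm(\ref{eqs}), (\ref{mu})}.
\end{theorem}

\begin{proof}
Let $N=kEJE^T+\ve EF^T$. Since $T=EF^T-FE^T$, the equations (\ref{eqs})
read
\begin{equation}\label{mat}
\dot M=NM+MN^T+\delta T,\qquad \dot F=(M+N)F-\ve FX .
\end{equation}
We have the elementary identities
$$
X^T-X=T_{12}J,\qquad X^TJ+JX=(\tr X)J,\qquad NE-\ve EX=mEJ .
$$
Multiplying (\ref{mat}) by $E^T$, we get
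\begin{equation}\label{Xdot}
\dot X=E^TMF+kJX+\ve(D-X^2),
\end{equation}
and, with $Y=F^TME+E^TMF$,
$$
\dot M_{12}J=\ve Y+\delta T_{12}J,\qquad
\dot T_{12}J=\dot X^T-\dot X=-Y-m(\tr X)J .
$$
Hence $\dot m=\delta T_{12}-\ve m\tr X$. So the derivative of $m-c\mu$ is
$-\ve(m-c\mu)\tr X$, and the first relation (\ref{rel}) is preserved. When
it holds, $sm=\delta\mu$, and therefore
$$
\dot W=MF+NW-\ve WX-\delta\mu EJ,\qquad
\dot\mu J=F^TW-W^TF-\ve\mu(X^TJ+JX).
$$
These two equations and the first equation (\ref{mat}) are the blocks of
$$
\dot L=\mathcal BL+L\mathcal B^T,\qquad
\mathcal B=\begin{pmatrix}N&-\delta E\\ F^T&-\ve X^T\end{pmatrix}.
$$
Thus $L(t)$ is congruent to $L(0)$ and has constant rank.
\end{proof}

We call the union of the sets $\OO_s$ the \emph{4th Appelrot class} of the
system (\ref{eqs}). The number $s$ plays the role of a partial integral on
it. The $4\times4$ Pfaffians of $L$ that involve the last two rows give
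$\mu M=u\wedge v$ on $\OO_s$. For $\mu\ne0$ the rank condition is
equivalent to
\begin{equation}\label{M}
M=\frac{u\wedge v}{\mu},
\end{equation}
because $M-u\wedge v/\mu$ is the Schur complement of the block $\mu J$.
The variable $\mu$ is determined by the phase point. It equals
$sm/\delta$ if $\delta\ne0$, and for $\delta=0$ it is found from
$\mu M=u\wedge v$ wherever $M\ne0$.

\begin{remark}\rm
For $n=3$ view $M$ as a vector. Then (\ref{M}) implies
$M\cdot\alpha=-sM_1$ and $M\cdot\beta=-sM_2$. In the case (\ref{top})
these relations and the third component of (\ref{M}) are the formulae
(2.7) and (3.29) of \cite{Kh07}. So we recover Kharlamov's set $\OO$, and
$s$ is the constant of his integral $S$. We claim no novelty for the
existence of the class when $n=3$; see \cite{KhG,Kh14}.
\end{remark}

From now on we suppose that
\begin{equation}\label{sgen}
s^2\ne a^2,\qquad s^2\ne b^2 .
\end{equation}

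\begin{lemma}\label{lemmu}
Along any motion in $\OO_s$ the zeros of $\mu$ are simple.
\end{lemma}

\begin{proof}
Let $\mu=\dot\mu=0$. Then $u\wedge v=0$ and $T_{12}=0$. The first equality
gives a nonzero $q\in{\bf R}^2$ with $Fq=-sEq$, whence $Xq=-sq$. The
second says that $X$ is symmetric. Therefore $Dq=-sX^Tq=s^2q$, contrary to
(\ref{sgen}).
\end{proof}

\section{Parametric equations of integral manifolds}\label{s3}

Let $\mathfrak I$ be the subset of $\OO_s$ on which $H=h$ and
$|M_\perp|=\ell$. Introduce the variables
\begin{equation}\label{xy}
\begin{gathered}
x=(\alpha_1-\beta_2)+i(\alpha_2+\beta_1),\qquad
y=(\alpha_1+\beta_2)+i(\alpha_2-\beta_1),\\
\rho=s+i\ve\mu,\qquad \xi=2\det X+2\lambda\mu-p^2 .
\end{gathered}
\end{equation}
Then $\tr X=\re y$, $T_{12}=\im y$ and $4\det X=|y|^2-|x|^2$. Note that
$\rho$ never vanishes.

Let $w$ be an auxiliary variable, and let
$$
\sigma(w)=w^2-2p^2w+r^4,\qquad \chi(w)=\sigma(w)+4s^2w .
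$$
The roots of $\sigma$ are $w_\pm=(a\pm b)^2$. The discriminant of $\chi$
is $16(s^2-a^2)(s^2-b^2)\ne0$, and $\sigma,\chi$ have no common root. To a
point of $\OO_s$ we attach the polynomials
\begin{equation}\label{AB}
\begin{aligned}
A(w)&=(w+\xi)\chi(w)-8s^2\lambda\mu w,\\
B(w)&=\rho\,\sigma(w)+2s^2(r^2x-wy),
\end{aligned}
\end{equation}
and $\bar B$ is $B$ with conjugated coefficients. To the constants
$s,h,\ell$ we attach the polynomial
\begin{equation}\label{P}
P(w)=\sigma\chi\Bigl(\frac{\ve^2}{4s^2}\,\sigma-cw+\kappa\Bigr)
+4s^2w(\lambda^2\sigma-\ell^2\chi),
\end{equation}
where $\kappa=c(p^2+2s^2)-2h-\lambda^2$. Its degree is six if $\ve\ne0$
and five if $\ve=0$.

\begin{theorem}\label{thid}
At each point of $\mathfrak I$ with $\mu\ne0$ we have, identically in $w$,
\begin{equation}\label{id}
\chi B\bar B-s^2A^2=4s^2\mu^2P,
\end{equation}
and
\begin{equation}\label{sign}
A(w_-)\leqslant0\leqslant A(w_+).
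\end{equation}
Conversely, any real $\mu\ne0,\xi$ and complex $x,y$ that satisfy
{\rm(\ref{id}), (\ref{sign})} are the values of these variables at a point
of $\mathfrak I$.
\end{theorem}

\begin{proof}
Treat $\mu,\xi,x,y$ as independent, take $w$ real, and put
$\xi_0=\xi-2\lambda\mu$, $\nu=r^2x-wy$. Using $\chi=\sigma+4s^2w$ we find
\begin{align*}
A^2&=\chi\bigl[\sigma(w+\xi)^2+4s^2w(w+\xi_0)^2\bigr]
-16s^2\lambda^2\mu^2w\sigma,\\
s^{-2}B\bar B&=(1+\ve^2\mu^2s^{-2})\sigma^2+4\sigma\re(\bar\rho\nu)
+4s^2|\nu|^2,\\
|\nu|^2-w(w+\xi_0)^2&=(|x|^2-w)\sigma+C_3w^2+(C_4-4\mu^2\ell^2)w,
\end{align*}
with $C_3,C_4$ given below. Consequently
$$
s^{-2}\chi B\bar B-A^2-4\mu^2P
=\chi\bigl[(C_1w+C_2)\sigma+4s^2w(C_3w+C_4)\bigr],
$$
where
\begin{align*}
C_1&=4c\mu^2-2\xi-2p^2-4s^2-4\re(\bar\rho y),\\
C_2&=|r^2+2sx|^2+4\ve\mu r^2\im x-\xi^2-4\mu^2\kappa,\\
C_3&=|y|^2-|x|^2-2p^2-2\xi_0,\\
C_4&=4\mu^2\ell^2-\xi_0^2-2r^2\re(x\bar y)+r^4+2p^2|x|^2 .
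\end{align*}
The polynomials $w\sigma,\sigma,w^2,w$ are linearly independent. So
(\ref{id}) is equivalent to $C_1=C_2=C_3=C_4=0$. We interpret these four
equations in turn.

The equation $C_3=0$ is the definition (\ref{xy}) of $\xi$, and we assume
it from here on. The matrix $G=D-X^TX$ satisfies
\begin{equation}\label{G}
\tr G=p^2-\tfrac12(|x|^2+|y|^2),\qquad
G_{11}-G_{22}+2iG_{12}=r^2-x\bar y .
\end{equation}
Hence $4\det G=(\tr G)^2-|r^2-x\bar y|^2$, which gives
$$
C_4=4(\mu^2\ell^2-\det G).
$$

Now let $\alpha,\beta$ satisfy (\ref{geom}) and let $M$ be given by
(\ref{M}). Then $G$ is the Gram matrix of $\alpha_\perp,\beta_\perp$, so
$\det G=\mu^2|M_\perp|^2$. Thus $C_4=0$ means $|M_\perp|=\ell$.

Put $\Sigma=|u|^2+|v|^2=p^2+2s\re y+2s^2$. From
$\mu M_{12}=\det X+s\tr X+s^2$ we obtain
\begin{equation}\label{k}
2\mu k=\xi+\Sigma .
\end{equation}
Since $\re(\bar\rho y)=s\re y+\ve\mu\im y$, this gives
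$C_1=4\mu(c\mu-m)$. Thus $C_1=0$ is the first relation (\ref{rel}).

Finally, $|u|^2-|v|^2+2i\,u\cdot v=r^2+2sx$ and
$T=e_1\wedge u+e_2\wedge v$. Therefore
$$
4\mu^2|M|^2=\Sigma^2-|r^2+2sx|^2,\qquad
2\mu\langle M,T\rangle=\Sigma\im y-r^2\im x .
$$
Together with (\ref{k}) these formulae yield
$$
C_2=4\mu m\Sigma-4\mu^2\bigl(|M|^2+k^2+2\ve\langle M,T\rangle+\kappa\bigr).
$$
By (\ref{ham}),
$|M|^2+k^2+2\ve\langle M,T\rangle=2H+\lambda^2+2\delta\re y$. If $m=c\mu$,
it follows that $C_2=8\mu^2(h-H)$. This proves (\ref{id}) on
$\mathfrak I$.

Next,
$$
A(w_\pm)=4s^2w_\pm(w_\pm+\xi_0)=8s^2w_\pm(\det X\pm ab).
$$
So (\ref{sign}) says that $|\det X|\leqslant ab$. This holds on
$\mathfrak I$, where the columns of $X$ have lengths at most $a$ and $b$.

For the converse, let $d_1,d_2$ be the singular values of $XD^{-1/2}$. The
equation $C_4=0$ gives $(1-d_1^2)(1-d_2^2)\geqslant0$, and (\ref{sign})
gives $d_1d_2\leqslant1$. Hence $d_1,d_2\leqslant1$, and $G$ is positive
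semidefinite. If $n=3$, it is also singular because $\ell=0$. In all cases
$G$ is the Gram matrix of two vectors
$\alpha_\perp,\beta_\perp\in{\bf R}^{n-2}$. They complete the columns of
$X$ to a pair satisfying (\ref{geom}). Define $M$ by (\ref{M}). The
equations $C_1=C_2=C_4=0$ show that the resulting point lies in
$\mathfrak I$.
\end{proof}

For fixed $s$ and $\ell$, the polynomial $P$ has a multiple root for only
finitely many $h$. Indeed, write $P=P_0+\kappa\sigma\chi$. At each root of
$\sigma\chi$ the derivative $P'$ vanishes for just one value of $\kappa$.
Any other multiple root makes $-\kappa$ a critical value of the
nonconstant rational function $P_0/(\sigma\chi)$.

\section{The existence of motions}

\begin{theorem}\label{thex}
Let $P$ have no multiple roots. The set $\mathfrak I$ is nonempty if and
only if

{\rm(i)} $P(w)\leqslant0$ for all real $w$ such that $\chi(w)\leqslant0$,
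and

{\rm(ii)} $P(w_0)>0$ for some $w_0$ with $(a-b)^2<w_0<(a+b)^2$.
\end{theorem}

\begin{proof}
If the roots $\theta_1,\theta_2$ of $\chi$ are real, they have the same
sign because $\theta_1\theta_2=r^4$. From (\ref{P}) we have
\begin{equation}\label{values}
P(w_\pm)=-16s^4\ell^2w_\pm^2,\qquad
P(\theta_j)=-16s^4\lambda^2\theta_j^2,\qquad
\chi(w_\pm)=4s^2w_\pm>0 .
\end{equation}

\emph{Necessity.} By Lemma~\ref{lemmu}, a nonempty $\mathfrak I$ contains
a point with $\mu\ne0$. Condition (i) follows at once from (\ref{id}).

Suppose that $A$ vanishes at $w_*=w_+$ or $w_*=w_-$. Then (\ref{id}) and
(\ref{values}) force $B(w_*)=\bar B(w_*)=0$, and $w_*$ is a multiple root
of $P$. Hence both inequalities (\ref{sign}) are strict, and $A$ has a
zero in $(w_-,w_+)$.

If $\chi\geqslant0$ at such a zero, then $P\geqslant0$ there by
(\ref{id}). The roots of $P$ being simple, this gives (ii). Otherwise all
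zeros of $A$ in $(w_-,w_+)$ lie strictly between $\theta_1$ and
$\theta_2$, and these two points also lie in $(w_-,w_+)$. Then
$A(\theta_1)$ and $A(\theta_2)$ have opposite signs. This is impossible,
since $A(\theta_j)=-8s^2\lambda\mu\theta_j$.

\emph{Sufficiency.} For a real linear function $\eta(w)=(w+\xi)/\mu$ put
$$
\Phi=\frac{(\chi\eta-8s^2\lambda w)^2+4P}{\chi}
=\frac{A^2+4\mu^2P}{\mu^2\chi}.
$$
By (\ref{values}), $\Phi$ is a polynomial. It has degree four and leading
coefficient $|\rho|^2/(s\mu)^2>0$. If $\Phi\geqslant0$ on ${\bf R}$, then
$s^2\mu^2\Phi=B\bar B$ for some quadratic $B$ with leading coefficient
$\rho$. This $B$ defines $x,y$ by (\ref{AB}), and (\ref{id}) holds. By
Theorem~\ref{thid}, it suffices to find $\eta$ for which $\Phi\geqslant0$
and (\ref{sign}) holds.

Take $w_0$ as in (ii). By (i), $\chi(w_0)>0$, so the roots $\theta_j$, if
real, lie on the same side of $w_0$. Changing the signs of both $\lambda$
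and $\mu$ leaves $P,A,\Phi$ unchanged. We may therefore assume that
$\lambda\theta_j(w_0-\theta_j)\geqslant0$ when the $\theta_j$ are real.

Let $\Lambda=\{w\in{\bf R}:P(w)\leqslant0\}$, with the points $\theta_j$
removed if $\lambda=0$. On $\Lambda$ define
$$
\epsilon(w)=\sgn(w-w_0),\qquad
\varphi(w)=\frac{8s^2\lambda w+2\epsilon(w)\sqrt{-P(w)}}{\chi(w)} .
$$
This function has the following properties.

(a) It is analytic wherever $P<0$. Indeed, for $\lambda\ne0$ the numerator
vanishes at real $\theta_j$ by our choice of sign.

(b) At a removed point $\epsilon\varphi$ tends to $-\infty$. Such a point
is a simple root of $P$, so by (i) the set $\Lambda$ approaches it only
from the side where $\chi<0$.

(c) At any other real root of $P$ we have $\chi>0$, again by (i). So
$\epsilon\varphi$ increases with infinite slope as $w$ enters $\Lambda$.

(d) If $\Lambda$ is unbounded, then $\deg P=5$ and $\varphi=O(|w|^{1/2})$
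at infinity.

Call a real polynomial $\eta$ of degree at most one \emph{admissible} if
$\epsilon(\eta-\varphi)\geqslant0$ on $\Lambda$. The point $w_0$ is at a
positive distance from $\Lambda$. Hence $\eta=K(w-w_0)$ is admissible for
large $K$. By (c), an admissible $\eta$ cannot equal $\varphi$ at a root
of $P$. By (\ref{values}), $w_\pm\in\Lambda$ and
$\varphi(w_\pm)=2\lambda\pm2\ell$; if $\ell=0$, the points $w_\pm$ are
roots of $P$. In either case every admissible $\eta$ satisfies
\begin{equation}\label{strict}
\eta(w_-)<2\lambda<\eta(w_+).
\end{equation}
In particular its slope is positive, and the admissible functions of slope
at most $K$ form a compact set. Choose an admissible $\eta$ of least
slope.

We claim that $\eta=\varphi$ at some point on each side of $w_0$. Suppose
there is no such point on one side. By (b) and (d),
$\epsilon(\eta-\varphi)$ has a positive lower bound on that side. Adding a
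small constant of the proper sign to $\eta$, we get a positive lower bound
on both sides. By (d) the difference also grows linearly at infinity. The
slope can then be decreased, a contradiction.

At the two points of contact $P<0$. By (a) and admissibility they are
multiple zeros of $\eta-\varphi$. Since
$$
\Phi=(\eta-\varphi)\bigl(\chi\eta+\chi\varphi-16s^2\lambda w\bigr),
$$
the quartic $\Phi$ has two distinct real double roots. Thus
$\Phi\geqslant0$. Finally, $\mu>0$ and
$A(w_\pm)=4s^2w_\pm\mu\,(\eta(w_\pm)-2\lambda)$, so (\ref{strict}) gives
(\ref{sign}).
\end{proof}

For instance, let $b<|s|<a$. Then $\chi>0$ everywhere, and (ii) holds for
all large $h$. So the class is nonempty for all values of the parameters,
and for $n\geqslant4$ it contains motions with any prescribed $\ell$.

In the case (\ref{top}) the constant $\tau$ of \cite{Kh07} is given by
$h=(p^2-\tau)/s+2s$. Then $\kappa=c\tau$ and
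\begin{equation}\label{Ptop}
P=\frac2s\,(\tau-w)\,\sigma(w)\chi(w).
\end{equation}
The roots of $\chi$ are $p^2-2s^2\pm2\sqrt{(a^2-s^2)(b^2-s^2)}$. Away from
the excluded values, conditions (i), (ii) become the five systems of
inequalities in \cite[Theorem 4]{Kh07}.

\section{Separation of variables}

\begin{theorem}\label{thsep}
Along a motion in $\mathfrak I$, let $U,V$ be the roots of
$$
B(w)=(s+i\ve\mu)(w^2-2p^2w+r^4)+2s^2(r^2x-wy),
$$
and put $R_U=A(U)/(2i\mu)$, $R_V=A(V)/(2i\mu)$. Wherever $\mu\ne0$ and
$U\ne V$,
\begin{equation}\label{sep}
R_U^2=P(U),\quad R_V^2=P(V),\qquad
(U-V)\dot U=R_U,\quad (V-U)\dot V=R_V,
\end{equation}
where $P$ is the polynomial {\rm(\ref{P})}.

Suppose that $P$ has no multiple roots. Then, outside a discrete set of
instants, the Abel--Jacobi equations
\begin{equation}\label{abel}
\frac{dU}{R_U}+\frac{dV}{R_V}=0,\qquad
\frac{U\,dU}{R_U}+\frac{V\,dV}{R_V}=dt
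\end{equation}
hold on the genus two curve $R^2=P(w)$, and
\begin{equation}\label{inv}
\begin{gathered}
\frac1\mu=\frac{1}{U-V}\left(\frac{2iR_U+8s^2\lambda U}{\chi(U)}
-\frac{2iR_V+8s^2\lambda V}{\chi(V)}\right),\\[1mm]
x=\frac{(s+i\ve\mu)(UV-r^4)}{2s^2r^2},\qquad
y=\frac{(s+i\ve\mu)(U+V-2p^2)}{2s^2}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
The first two equalities (\ref{sep}) are (\ref{id}) at $w=U$ and $w=V$. To
get the other two, we compute $\dot B$. By (\ref{M}) we have
$M=WJW^T/\mu$, so (\ref{Xdot}) becomes
$$
\dot X=\mu^{-1}(X+s)J(D+sX)+kJX+\ve(D-X^2).
$$
Identify ${\bf R}^2$ with ${\bf C}$. The matrices $X$, $D$, $J$ send
$\zeta$ to $\frac12(y\zeta+x\bar\zeta)$,
$\frac12(p^2\zeta+r^2\bar\zeta)$, $-i\zeta$ respectively. Composing these
maps, we obtain
\begin{align*}
\dot x&=-\frac{i}{2\mu}\bigl[(y+2s)(r^2+sx)-x(p^2+s\bar y)\bigr]-ikx
+\ve(r^2-x\re y),\\
\dot y&=-\frac{i}{2\mu}\bigl[(y+2s)(p^2+sy)-x(r^2+s\bar x)\bigr]-iky
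+\ve\Bigl(p^2-\frac{y^2+|x|^2}{2}\Bigr).
\end{align*}
Also $\dot\rho=i\ve(s\im y-\ve\mu\re y)$ by (\ref{mu}). Put
$$
z=y+2\rho,\qquad \gamma=-\ve\re y-\frac{is(y+2s)}{\mu}.
$$
Eliminate $k$ by (\ref{k}), and in $\dot y$ substitute
$|x|^2=|y|^2-2(\xi+p^2)+4\lambda\mu$. The three equations take the form
\begin{equation}\label{red}
\begin{aligned}
\dot\rho-\gamma\rho&=\frac{is^2}{\mu}\,z,\\
\dot x-\gamma x&=-\frac{i}{2\mu}\,(\xi x+r^2z),\\
\dot y-\gamma y&=-\frac{i}{2\mu}\bigl[(\xi+2p^2)z-r^2x\bigr]
+2i\lambda\rho .
\end{aligned}
\end{equation}
Multiply them by $\sigma$, $2s^2r^2$ and $-2s^2w$ and add:
$$
\dot B-\gamma B=\frac{is^2}{\mu}
\bigl[(w+\xi)(wz-r^2x)-4\lambda\mu\rho w\bigr].
$$
Since $2s^2(wz-r^2x)=\rho\chi-B$, we arrive at
\begin{equation}\label{Bdot}
\dot B=\gamma B+\frac{i}{2\mu}\bigl[\rho A-(w+\xi)B\bigr].
\end{equation}
Here the dot acts on the coefficients only. Now $B=\rho(w-U)(w-V)$, so at
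$w=U$ this equation reads $-\rho(U-V)\dot U=i\rho A(U)/(2\mu)$. The same
holds with $U$ and $V$ interchanged, and (\ref{sep}) is proved.

Let $P$ have no multiple roots. We show that neither root of $B$ can be
constant on a time interval. Note that $\re\gamma=\dot\mu/\mu$. Divide
(\ref{id}) by $\mu^2$, differentiate in time and use (\ref{Bdot}). After
cancelling the nonzero polynomial $A$ we get
\begin{equation}\label{Adot}
\frac{d}{dt}\,\frac{A}{\mu}
=\frac{i\chi}{4s^2\mu^2}\,(\rho\bar B-\bar\rho B).
\end{equation}
If $U$ were constant, (\ref{Bdot}) would give $A(U)\equiv0$, and then
(\ref{Adot}) would give $\chi(U)\bar B(U)\equiv0$. Both terms on the left
of (\ref{id}) would be divisible by $(w-U)^2$, and so would $P$. This is a
contradiction.

If $U\equiv V$ on an interval, then $\dot B$ vanishes at $w=U$. So
$A(U)=0$ by (\ref{Bdot}), and $P(U)=0$ by (\ref{id}). Then $U$ is
constant, which has just been excluded.

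The motion is analytic in $t$. It follows from the above and from
Lemma~\ref{lemmu} that the product
$\mu\,(U-V)^2P(U)P(V)\chi(U)\chi(V)$ has only isolated zeros. Away from
them (\ref{sep}) is equivalent to (\ref{abel}). By the definitions of $A$
and $R_U$,
\begin{equation}\label{eta}
\frac{U+\xi}{\mu}=\frac{2iR_U+8s^2\lambda U}{\chi(U)},
\end{equation}
and similarly for $V$. The difference of these two equalities is the first
formula (\ref{inv}). The other two are Vieta's formulae for $B$.
\end{proof}

The variable $\xi$ is found from (\ref{eta}). Then $\bar x,\bar y$ are
read off from the coefficients of
$$
\bar B=\frac{s^2(A^2+4\mu^2P)}{\chi B}.
$$
Hence $\mu,\alpha_1,\alpha_2,\beta_1,\beta_2$ are rational symmetric
functions of the two points $(U,R_U)$, $(V,R_V)$. In other words, they are
abelian functions on the Jacobian of the curve, and by (\ref{abel}) their
argument moves along a straight line with constant velocity. It remains to
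find the other phase variables.

\begin{theorem}\label{threc}
For each motion in $\mathfrak I$ the vectors $e_3,\dots,e_n$ can be chosen
so that the following holds wherever $\mu\ne0$. If $\ell=0$, in particular
if $n=3$, then $\alpha_j=\beta_j=0$ for $j\geqslant4$ and
$$
(\alpha_3+i\beta_3)^2=r^2-x\bar y .
$$
If $\ell>0$, then $\alpha_j=\beta_j=0$ for $j\geqslant5$ and
\begin{gather*}
\alpha_3+i\alpha_4=e^{i\psi}\sqrt{a^2-\alpha_1^2-\alpha_2^2},\qquad
\beta_3+i\beta_4
=\frac{i\mu\ell-\alpha_1\beta_1-\alpha_2\beta_2}{\alpha_3-i\alpha_4},\\
\dot\psi=-\ell\,
\frac{a^2+s\alpha_1+\ve\mu\alpha_2}{a^2-\alpha_1^2-\alpha_2^2}.
\end{gather*}
In both cases $M=u\wedge v/\mu$.
\end{theorem}

\begin{proof}
By (\ref{eqs}) and (\ref{M}),
\begin{equation}\label{perp}
\dot\alpha_\perp=\Bigl(\frac{v\cdot\alpha}{\mu}-\ve\alpha_1\Bigr)
\alpha_\perp-\Bigl(\frac{a^2+s\alpha_1}{\mu}+\ve\alpha_2\Bigr)\beta_\perp .
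\end{equation}
Likewise $\dot\beta_\perp$ is a linear combination of
$\alpha_\perp,\beta_\perp$. So the span of these two vectors is constant
on an interval where $\mu\ne0$. By analyticity they stay in this subspace
for all time.

We have $\alpha_\perp\wedge\beta_\perp=\mu M_\perp$. If $\ell=0$, the
subspace lies in a line. We direct $e_3$ along it and apply (\ref{G}). If
$\ell>0$, the subspace is a plane, and we choose $e_3,e_4$ in it so that
$M_{34}=\ell$. Then
$$
(\alpha_3-i\alpha_4)(\beta_3+i\beta_4)
=\alpha_\perp\cdot\beta_\perp+i\mu\ell,
$$
and (\ref{geom}) gives the first two formulae. The last one follows from
(\ref{perp}) and
$|\alpha_\perp|^2\dot\psi=\alpha_3\dot\alpha_4-\alpha_4\dot\alpha_3$.
\end{proof}

Thus every motion of the class takes place in a subspace of dimension at
most four. The motions with $\ell>0$ have no three-dimensional
counterpart, while dimensions above four add nothing further.

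We conclude with a comparison with \cite{Kh07}. In the case (\ref{top})
the curve is given by the quintic (\ref{Ptop}), and our variables differ
from Kharlamov's. They do not involve the energy constant, the value
$\tau=0$ needs no separate treatment, and the inverse formulae (\ref{inv})
are free of radicals. On the other hand, $U$ and $V$ are complex in
general, whereas for the top a real separation is known \cite{Kh09}. We
have not obtained real separated variables for arbitrary
$\lambda,\ve,\ell$. The real motions are singled out instead by
Theorems~\ref{thid} and~\ref{thex}.

\end{document}
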